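\documentclass{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmmain}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\bridge}[2]{\draw[thick] (#1,0) arc (180:0:{(#2-#1)/2});}
\newcommand{\base}{\draw[black!50] (0.5,0)--(8.5,0);
  \draw[thick] (5,0) arc (180:360:0.5);
  \node at (5.5,-1) {$\delta$};
  \foreach \x in {1,2,3,4,7,8} {\node at (\x,-0.45) {\scriptsize\x};}}

\title{A Short Proof of the Classification of\\ Weakly Reducible 4-Bridge Trisections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lewis-Monkman proved that the knotted surfaces in $S^4$ with a weakly reducible 4-bridge trisection are the ribbon spheres of fusion number one. We give a short proof. The weak-reducing arcs determine a Conway sphere for two of the unlinks in the trisection, and these unlinks agree on one side of it. If their common tangle is rational, the surface has a 3-bridge trisection. If not, a classical theorem on closures of prime tangles forces them to agree on the other side too, and the surface is an unlink of spheres with one tube.
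\end{abstract}

\section{Introduction}

A \emph{bridge trisection} cuts a surface in $S^4$ into three trivial disk systems. Meier and Zupan \cite{MZ} introduced these decompositions as a counterpart to the trisections of Gay and Kirby \cite{GK}, and showed that the surface can be recovered from the three trivial tangles along which the disks meet. Questions about surfaces thereby become questions about triples of tangles.

The number of strings in each tangle measures complexity. Three bridges are too few to produce a knotted surface, while four produce infinitely many \cite{MZ}. Aranda and Zupan \cite{AZ} brought \emph{weak reducibility} from Heegaard theory to trisections of 4-manifolds. Lewis-Monkman \cite{LM} then defined it for bridge trisections and proved the following classification.

\begin{thmmain}
Let $K\subset S^4$ be a connected surface that is not unknotted. Then $K$ has a weakly reducible 4-bridge trisection exactly when it is a ribbon sphere of fusion number one.
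\end{thmmain}

The proof in \cite{LM} has three stages. A case analysis of repeatedly untelescoped unlink splittings shows that one reducing arc can be taken to be primitive. Results of \cite{AZ} on genus-two Heegaard triples show that forgetting this arc leaves a bridge trisection. Finally, a general theorem on elementary operations, proved using bridge positions of spatial graphs and the arc surgeries of \cite{AE}, identifies the effect on the surface.

Our proof needs none of these stages, because it does not try to keep the reduced tangles in bridge position. We push both reducing arcs across the bridge sphere, once. Two of the three unlinks then take the form $S\cup Q_\alpha$ and $S\cup Q_\beta$, with the \emph{same} 2-string tangle $S$. If $S$ is rational, we are looking at a 3-bridge trisection. If it is not, then $Q_\alpha$ and $Q_\beta$ are rational, and they are equal because a prime tangle has at most one rational closure that is an unlink. What remains of the surface is a disk with one band, which the same uniqueness theorem identifies as a pair of disks joined by a tube.

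We quote that uniqueness theorem, which dates from the 1980s, the unknotting results of \cite{MZ,JMMZ} that are also used in \cite{LM}, and standard facts about trivial disks and tubes. No result of \cite{LM} or \cite{AZ} is assumed. In particular, the theorem of \cite{LM} on elementary operations is neither used nor reproved.

\subsection{Organization}

Section 2 fixes notation and states the quoted results. Section 3 contains two lemmas for the classification and one for its converse. Section 4 proves the theorem.

\subsection{Tools used}

This paper was written by an AI language model. The figures are drawn in TikZ, and no argument relies on computer calculation.

\subsection{Acknowledgements}

The theorem is Lewis-Monkman's. So are the ideas of moving a reducing arc across the bridge sphere and of recognizing the tube through Scharlemann's work \cite{Sch}. Our Conway sphere is the thin level of the first weak reduction in \cite{LM}, and it corresponds to the thin torus in \cite{AZ}. The converse is an explicit version of the construction in \cite{LM}, which uses the banded bridge splittings of \cite{MZ}. Related constructions appear in \cite{JMMZ2,MTZ}.

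\section{Preliminaries}

We work smoothly and round corners without comment. The unknot counts as an unlink, and $I=[0,1]$.

\subsection{Splittings in Three Dimensions}

A \emph{tangle} is a compact 1-manifold properly embedded in a 3-ball, considered up to isotopy rel boundary. An \emph{$n$-string tangle} has $n$ arcs and no closed components. It is \emph{trivial} if its arcs have disjoint bridge disks. The arc in which a bridge disk meets the boundary sphere is a \emph{shadow}. A trivial 2-string tangle is called \emph{rational}. Two rational tangles glue to a two-component unlink only if they have the same slope, that is, the same pair of shadows.

A 2-string tangle is \emph{prime} if it has no local knot and no disk in the ball separates its strings \cite{Lic}. A 2-string tangle without local knots is either prime or rational. This applies to every 2-string tangle contained in an unlink, since a local knot would be a connected summand of an unknotted component.

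\begin{thm}[\cite{Sch,BS,EM}]\label{thm:closure}
If $S$ is a prime 2-string tangle, then there is at most one rational tangle $Q$ in the complementary ball for which $S\cup Q$ is an unknot or a split link.
\end{thm}

The case of two unknots is due to Bleiler and Scharlemann, that of an unknot and a split link to Scharlemann, and that of two split links to Eudave-Mu\~noz. See \cite{Tay} for another proof of the last two cases.

We write $J_\bb$ for the result of a band move on a link $J$ along a band $\bb$. The move is undone along the \emph{dual} band. If $V$ is a surface in a 4-ball, a \emph{band move on $V$} adds a collar to the ball, containing the saddle cobordism from $\partial V$ to $(\partial V)_\bb$.

\subsection{Splittings in Four Dimensions}

Disjoint properly embedded disks in a 4-ball form a \emph{trivial disk system} if they are simultaneously isotopic into the boundary. Every unlink bounds such a system.

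\begin{prop}[\cite{KSS,Liv}]\label{prop:disks}
Two trivial disk systems with the same boundary are isotopic rel boundary.
\end{prop}

Write $S^3=B_+\cup_\Sigma B_-$ as a union of two balls, and write $S^4=X_0\cup(S^3\times I)\cup X_1$, where $X_0$ and $X_1$ are 4-balls. The pieces
\[
X_0\cup\bigl(B_-\times[0,\tfrac12]\bigr),\qquad B_+\times I,\qquad \bigl(B_-\times[\tfrac12,1]\bigr)\cup X_1
\]
form the genus zero trisection of $S^4$. For tangles $A,A'$ in a ball $B$ with the same endpoints, let $A\cup\overline{A'}$ denote the link $(A\times0)\cup(\partial A\times I)\cup(A'\times1)$ in $\partial(B\times I)$. In these coordinates, the definition of \cite{MZ} reads as follows.

\begin{definition}[Bridge Trisection]
An \emph{$n$-bridge trisection} of a closed surface $K\subset S^4$ is an expression of $K$, up to isotopy, as
\begin{equation}\label{eq:tri}
K=D_0\cup(T_\gamma\times I)\cup D\cup D_1 .
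\end{equation}
Here $T_\alpha,T_\beta\subset B_+$ and $T_\gamma\subset B_-$ are trivial $n$-string tangles with the same endpoints, and $D_0\subset X_0$, $D\subset B_+\times I$ and $D_1\subset X_1$ are trivial disk systems bounded by the unlinks
\[
L_\alpha=T_\alpha\cup T_\gamma,\qquad T_\alpha\cup\overline{T_\beta},\qquad L_\beta=T_\beta\cup T_\gamma .
\]
\end{definition}

Any splitting of $S^3$ into two balls may be used.

\begin{definition}[Weak Reducibility, \cite{LM}]
A bridge trisection is \emph{weakly reducible} if its tangles have systems of shadows in which one arc $\eps^*$ belongs to both $T_\alpha$ and $T_\beta$ and is disjoint from a shadow $\delta^*$ of an arc $\delta\subset T_\gamma$.
\end{definition}

A connected surface is \emph{unknotted} if it bounds a handlebody or is a connected sum of standard projective planes.

\begin{thm}\label{thm:small}
A connected surface with an $n$-bridge trisection is unknotted in each of the following cases:
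\begin{enumerate}
\item $n\le3$ \textup{\cite[Theorem 1.8]{MZ}};
\item one of the three unlinks has at least $n-1$ components \textup{\cite[Proposition 4.1]{MZ}, \cite[Theorem 5.2]{JMMZ}}.
\end{enumerate}
\end{thm}

Suppose an embedded $D^2\times I$ meets a surface $F$ in $D^2\times\partial I$. Replacing these two disks by $\partial D^2\times I$ attaches a \emph{tube} to $F$, with \emph{core} $0\times I$. A knotted sphere is a \emph{ribbon sphere of fusion number one} if it is obtained from an unlink of two spheres by attaching a tube between them.

\begin{prop}[\cite{HK,Boy}]\label{prop:tubes}
Let $F\subset S^4$ be a union of disjoint oriented spheres. Up to isotopy, the result of attaching a tube to $F$ depends only on whether the orientation extends over the tube and on the homotopy class of the core, among paths that meet $F$ exactly in their endpoints.
\end{prop}

Indeed, homotopic arcs in a 4-manifold are isotopic, and an arc with prescribed end disks has two thickenings, which orientations distinguish. The group of an unknotted sphere is generated by a meridian, so all cores for that sphere are homotopic. Hence \emph{an unknotted sphere with one tube is an unknotted torus or Klein bottle}.

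For an unlink $L\subset S^3$, let $F(L)$ be the surface obtained by capping both ends of $L\times I$ with trivial disks. By Proposition \ref{prop:disks} we may take $F(L)=\partial(\Delta\times I)$, where $\Delta$ is a union of disjoint spanning disks for $L$. So $F(L)$ is an unlink of spheres, one for each component of $L$, and the group of $L$ maps onto that of $F(L)$. Given a band $\bb$ on $L$, let $F(L,\bb)$ be the result of attaching a tube to $F(L)$ along $\bb\times[\frac13,\frac23]$. As a motion picture in $S^3\times I$, this is the move along $\bb$ followed by the move along its dual.

\section{Technical Lemmas}

The first lemma is a special case of Lickorish's theorem on sums of prime tangles \cite{Lic}. We include the usual argument.

\begin{lemma}\label{lem:conway}
If a sphere $\Pi$ divides an unlink into two 2-string tangles, then at least one of them is rational.
\end{lemma}

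\begin{proof}
Neither tangle has a local knot, so it suffices to find a disk that separates the strings of one of them. Choose disjoint spanning disks $\Delta$ for the unlink, transverse to $\Pi$ and meeting it in as few components as possible. The intersection consists of circles and two arcs, and the arcs end at the four punctures. No circle bounds an unpunctured disk in $\Pi$, since surgery on $\Delta$ along an innermost such disk would reduce the intersection. So if there are circles, one that is innermost in $\Delta$ bounds the disk we need. If there are none, an outermost arc cuts off a bridge disk for one string, and we take the frontier of a neighborhood of that disk.
\end{proof}

The next lemma finds the tube. The first half of its proof recovers a case of Scharlemann's band sum theorem \cite{Sch}.

\begin{lemma}\label{lem:tube}
Let $W$ be a surface in a 4-ball, obtained from a single trivial disk by one band move. If $J=\partial W$ is a two-component unlink, then $W$ is isotopic rel boundary to a trivial disk system for $J$ with one tube attached.
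\end{lemma}

\begin{proof}
Let $\bb$ be the dual band, so that $J_\bb$ is an unknot and $\bb$ joins the two components of $J$. A ball neighborhood $N$ of $\bb$ meets $J$ in a rational tangle, whose two bridge disks can be chosen to point away from $\bb$. The 2-string tangle outside $N$ has two different rational closures that are unlinks, namely $J$ and $J_\bb$. By Theorem \ref{thm:closure} it is rational. Since $J$ is a two-component unlink, the tangles inside and outside $N$ have the same shadows. Gluing their bridge disks in pairs gives disjoint spanning disks $\Delta$ for $J$ whose interiors miss $\bb$.

Thus $\Delta\cup\bb$ is an embedded disk bounded by $J_\bb$. By Proposition \ref{prop:disks}, we may use a pushed-in copy of it as the trivial disk in $W$. In a collar $S^3\times[0,2]$ with the boundary at level $2$, we then have
\[
W=\bigl((\Delta\cup\bb)\times0\bigr)\cup\bigl(J_\bb\times[0,1]\bigr)\cup(\bb\times1)\cup\bigl(J\times[1,2]\bigr).
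\]
This is the trivial disk system $(\Delta\times0)\cup(J\times[0,2])$ with a tube attached along $\bb\times[0,1]$.
\end{proof}

For the converse we use tangle diagrams. Draw $\Sigma$ as a horizontal line with marked points $1,\dots,8$, and denote a crossingless tangle by the pairs of points it joins. Let
\[
R=(12)(34)(78)\subset B_+ ,
\]
and let $\bb$ be the band joining $(34)$ to $(78)$ in the plane of the diagram. The points $5$ and $6$ are not yet in use.

\begin{lemma}\label{lem:position}
Every ribbon sphere of fusion number one is isotopic to $F(R\cup C,\bb)$ for some trivial 3-string tangle $C\subset B_-$ such that $R\cup C$ is an unlink.
\end{lemma}

\begin{proof}
Start with $C_0=(18)(27)(34)\subset B_-$. Then $R\cup C_0$ is a two-component unlink, and $\bb$ joins its components. Let $w$ be a loop in $\Sigma\setminus\{1,2,3,4\}$ based between $7$ and $8$. Form $C$ from $C_0$ by inserting a braid just below $\Sigma$. In this braid the strands $1,2,3,4$ are vertical, while the strands $7,8$ are the edges of a narrow ribbon that follows $w$ as it descends. A braid stacked on a trivial tangle is trivial, so $C$ is trivial.

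Slide the cap $(78)$ down to the bottom of the ribbon. This carries $R\cup C$ to a two-component unlink $L$ that does not depend on $w$. It also lengthens $\bb$ by the ribbon, which inserts the loop $w$ into the core of $\bb$. Now $\Sigma$ is a 2-bridge sphere for $L$, so $\pi_1(\Sigma\setminus\{1,2,3,4\})$ maps onto the group of $L$, and hence onto the group of $F(L)$. By choosing $w$ we therefore realize every homotopy class of cores joining the two spheres of $F(L)$. Adding a half twist to the ribbon leaves the core unchanged, but switches whether a fixed orientation of $F(L)$ extends over the tube. By Proposition \ref{prop:tubes}, we obtain every surface formed by a tube between the two spheres.
\end{proof}

\section{Theorems}

We prove the two directions separately.

\begin{prop}\label{prop:forward}
If a connected surface $K\subset S^4$ has a weakly reducible 4-bridge trisection, then $K$ is unknotted or is obtained from an unlink of two spheres by attaching a tube between them.
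\end{prop}

\begin{proof}
Write $K$ as in \eqref{eq:tri}, and let the index $i$ range over $\{\alpha,\beta\}$. After an isotopy, $T_\alpha$ and $T_\beta$ share an arc $\eps$ and a bridge disk for it with shadow $\eps^*$. Choose small half-ball neighborhoods $N_\eps\subset B_+$ and $N_\delta\subset B_-$ of the bridge disks for $\eps$ and $\delta$. They are disjoint because $\eps^*\cap\delta^*=\emptyset$.

Let $B'_+$ be the closure of $B_+\setminus N_\eps$, and let $T'_i=T_i\setminus\eps$, a trivial 3-string tangle in $B'_+$. The link $T'_\alpha\cup\overline{T'_\beta}$ is obtained from $T_\alpha\cup\overline{T_\beta}$ by deleting a component, so it bounds a trivial disk system $D'\subset B'_+\times I$. By Proposition \ref{prop:disks}, we may take $D=(\eps\times I)\sqcup D'$. By Theorem \ref{thm:small}(2), we may assume that $D$ has at most two components. So $D'$ is a single disk.

Now consider the ball $B=B'_+\cup N_\delta$, shown in Figure \ref{fig:conway}. Its boundary meets $L_i$ in four points and divides it as $L_i=S\cup Q_i$, where
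\[
Q_i=T'_i\cup\delta\subset B,\qquad S=(T_\gamma\setminus\delta)\cup\eps .
\]
The tangle $S$ does not depend on $i$, and
\begin{equation}\label{eq:split}
K=D_0\cup(S\times I)\cup W\cup D_1,\qquad W=D'\cup(\delta\times I)\subset B\times I .
\end{equation}
A closed component of $S$ would give a component of $K$ disjoint from $W$. Since $K$ is connected, $S$ is a 2-string tangle. It lies in an unlink, so it is rational or prime.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
\fill[black!8] (0,2.3)--(0,0)--(0.6,0) arc (180:0:0.9) --(6.6,0) arc (180:360:0.9) --(9,0)--(9,2.3)--cycle;
\draw[black!50,dashed] (0,0)--(9,0);
\draw (0,0)--(0.6,0) arc (180:0:0.9) --(6.6,0) arc (180:360:0.9) --(9,0) node[right] {$\partial B$};
\draw[thick] (1,-1.2)--(1,0) arc (180:0:0.5) --(2,-1.2);
\draw[thick] (7,1.2)--(7,0) arc (180:360:0.5) --(8,1.2);
\foreach \x in {3,4,5,6} {\draw[thick] (\x,-1.2)--(\x,1.2);}
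\draw[fill=white] (2.7,1.2) rectangle (8.3,2);
\draw[fill=white] (0.7,-2) rectangle (6.3,-1.2);
\node at (5.5,1.6) {$T'_i$};
\node at (3.5,-1.6) {$T_\gamma\setminus\delta$};
\node at (1.5,0.22) {$\eps$};
\node at (7.5,-0.24) {$\delta$};
\node at (0.7,1.7) {$Q_i$};
\node at (8.3,-1.7) {$S$};
\end{tikzpicture}
\caption{The unlink $L_i=S\cup Q_i$, with the ball $B$ shaded}
\label{fig:conway}
\end{figure}

\medskip
\noindent\underline{Case 1:} $S$ is rational. The tangle $T_\gamma\cup\eps$ in the ball $B_-\cup N_\eps$ is the boundary sum of $S$ and the trivial arc $\delta\subset N_\delta$. It is therefore a trivial 3-string tangle, and
\[
K=D_0\cup\bigl((T_\gamma\cup\eps)\times I\bigr)\cup D'\cup D_1
\]
is a 3-bridge trisection with tangles $T'_\alpha$, $T'_\beta$ and $T_\gamma\cup\eps$. By Theorem \ref{thm:small}(1), $K$ is unknotted.

\medskip
\noindent\underline{Case 2:} $S$ is prime. Let $Q^\circ_i$ be $Q_i$ with any closed component deleted. Then $S\cup Q^\circ_i$ is an unlink, being a sublink of $L_i$. By Lemma \ref{lem:conway}, each $Q^\circ_i$ is rational. By Theorem \ref{thm:closure}, $Q^\circ_\alpha$ and $Q^\circ_\beta$ are isotopic rel boundary. The trace of this isotopy is a trivial system of two disks $P\subset B\times I$, and $\partial P\subset\partial W$.

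The bridge disk for $\delta$ flattens $\delta\times I$ onto the band $\delta^*\times I\subset\partial(B'_+\times I)$, which meets $\partial D'$ in its two ends. So $W$ is obtained from the trivial disk $D'$ by one band move. In particular, $\partial W$ has at most two components. It follows that $\partial W=\partial P$ and $Q_i=Q^\circ_i$. By Lemma \ref{lem:tube} and Proposition \ref{prop:disks}, $W$ is isotopic rel boundary to $P$ with one tube.

By \eqref{eq:split}, $K$ is thus obtained by attaching one tube to $D_0\cup(S\times I)\cup P\cup D_1$. This surface is the trace of an isotopy from $L_\alpha$ to $L_\beta$, capped with trivial disks, so it is isotopic to $F(L_\alpha)$. Since $L_\alpha$ is a union of two 2-string tangles, it has one or two components. If it has one, $K$ is an unknotted sphere with one tube, and so is unknotted. If it has two, the tube joins the two spheres of $F(L_\alpha)$, because $K$ is connected.
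\end{proof}

For the other direction, we return to the tangle $R$ and the band $\bb$ of Lemma \ref{lem:position}.

\begin{prop}\label{prop:converse}
If $C\subset B_-$ is a trivial 3-string tangle and $R\cup C$ is an unlink, then $F(R\cup C,\bb)$ has a weakly reducible 4-bridge trisection.
\end{prop}

\begin{proof}
Let $\delta$ be a shallow crossingless arc below $\Sigma$ joining $5$ to $6$, and put $T_\gamma=C\cup\delta$. This is a trivial 4-string tangle. Above $\Sigma$, make the two planar band moves of Figure \ref{fig:movie}:
\[
T_\alpha=(12)(36)(45)(78)\ \xrightarrow{\ \bb_1\ }\ M=(12)(38)(45)(67)\ \xrightarrow{\ \bb_2\ }\ T_\beta=(12)(34)(58)(67).
\]
Their trace $D\subset B_+\times I$ is built from the four strips $T_\alpha\times I$, with $\bb_1$ joining the strip of $(36)$ to that of $(78)$ and $\bb_2$ joining the result to that of $(45)$. So $D$ consists of two disks. They form a trivial disk system, since the moves are planar and hence $D$ lies in an equatorial 3-ball of $B_+\times I$.

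\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.48]
\begin{scope}
\base
\bridge{1}{2}\bridge{3}{6}\bridge{4}{5}\bridge{7}{8}
\draw[line width=2pt,black!45] (5.96,0.35)--(7.14,0.35);
\node at (6.65,1) {$\bb_1$};
\node at (1.5,2) {$T_\alpha$};
\end{scope}
\begin{scope}[xshift=9.5cm]
\base
\bridge{1}{2}\bridge{3}{8}\bridge{4}{5}\bridge{6}{7}
\draw[line width=2pt,black!45] (4.5,0.5)--(4.5,2.29);
\node at (5.2,1.4) {$\bb_2$};
\node at (1.5,2) {$M$};
\end{scope}
\begin{scope}[xshift=19cm]
\base
\bridge{1}{2}\bridge{3}{4}\bridge{5}{8}\bridge{6}{7}
\node at (1.5,2) {$T_\beta$};
\end{scope}
\end{tikzpicture}
\caption{The two band moves, with $\delta$ drawn and $C$ omitted}
\label{fig:movie}
\end{figure}

Both $T_\alpha\cup\delta$ and $T_\beta\cup\delta$ straighten in the plane to $R$, so $L_\alpha$ and $L_\beta$ are unlinks. Formula \eqref{eq:tri} therefore defines a surface with a 4-bridge trisection. The segments $\eps^*=[1,2]$ and $\delta^*=[5,6]$ show that the trisection is weakly reducible.

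In $M\cup\delta$, the band $\bb_2$ and the dual of $\bb_1$ both cross the planar strip between the arc from $3$ to $8$ and the arc from $4$ to $7$. Sliding one onto the other shows that the surface is $F(L_\alpha,\bb_1)$. Finally, straightening $T_\alpha\cup\delta$ carries $(L_\alpha,\bb_1)$ to $(R\cup C,\bb)$.
\end{proof}

\begin{thm}\label{thm:main}
Let $K\subset S^4$ be a connected surface that is not unknotted. Then $K$ has a weakly reducible 4-bridge trisection exactly when it is a ribbon sphere of fusion number one.
\end{thm}

\begin{proof}
One direction is Proposition \ref{prop:forward}. The other follows from Lemma \ref{lem:position} and Proposition \ref{prop:converse}.
\end{proof}

\begin{rmk}
Connectedness is also assumed in the proof in \cite{LM}, and it is necessary. In the construction of Lemma \ref{lem:position}, take $C_0=(12)(38)(47)$ instead, let $w$ encircle the point $1$ once, and leave the ribbon untwisted. Then $F(R\cup C,\bb)$ consists of a sphere and a torus, and a curve on the torus links the sphere once. This link is not split, yet it has a weakly reducible 4-bridge trisection by Proposition \ref{prop:converse}.
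\end{rmk}

\begin{thebibliography}{99}

\bibitem{AE} R. Aranda and C. Engelhardt, \emph{Bridge multisections of knotted surfaces in $S^4$}, arXiv:2410.01921.

\bibitem{AZ} R. Aranda and A. Zupan, \emph{Manifolds with weakly reducible genus-three trisections are standard}, arXiv:2503.04607.

\bibitem{BS} S. Bleiler and M. Scharlemann, \emph{A projective plane in $\mathbb{R}^4$ with three critical points is standard. Strongly invertible knots have property P}, Topology 27 (1988), 519--540.

\bibitem{Boy} J. Boyle, \emph{Classifying 1-handles attached to knotted surfaces}, Trans. Amer. Math. Soc. 306 (1988), 475--487.

\bibitem{EM} M. Eudave-Mu\~noz, \emph{Primeness and sums of tangles}, Trans. Amer. Math. Soc. 306 (1988), 773--790.

\bibitem{GK} D. Gay and R. Kirby, \emph{Trisecting 4-manifolds}, Geom. Topol. 20 (2016), 3097--3132.

\bibitem{HK} F. Hosokawa and A. Kawauchi, \emph{Proposals for unknotted surfaces in four-spaces}, Osaka J. Math. 16 (1979), 233--248.

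\bibitem{JMMZ2} J. Joseph, J. Meier, M. Miller and A. Zupan, \emph{Bridge trisections and classical knotted surface theory}, arXiv:2112.11557.

\bibitem{JMMZ} J. Joseph, J. Meier, M. Miller and A. Zupan, \emph{Bridge trisections and Seifert solids}, arXiv:2210.09669.

\bibitem{KSS} A. Kawauchi, T. Shibuya and S. Suzuki, \emph{Descriptions on surfaces in four-space, I. Normal forms}, Math. Sem. Notes Kobe Univ. 10 (1982), 75--125.

\bibitem{LM} S. Lewis-Monkman, \emph{Weak reducibility for bridge trisections}, arXiv:2610.27382.

\bibitem{Lic} W. B. R. Lickorish, \emph{Prime knots and tangles}, Trans. Amer. Math. Soc. 267 (1981), 321--332.

\bibitem{Liv} C. Livingston, \emph{Surfaces bounding the unlink}, Michigan Math. J. 29 (1982), 289--298.

\bibitem{MTZ} J. Meier, A. Thompson and A. Zupan, \emph{Cubic graphs induced by bridge trisections}, arXiv:2007.07280.

\bibitem{MZ} J. Meier and A. Zupan, \emph{Bridge trisections of knotted surfaces in $S^4$}, Trans. Amer. Math. Soc. 369 (2017), 7343--7386.

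\bibitem{Sch} M. Scharlemann, \emph{Smooth spheres in $\mathbb{R}^4$ with four critical points are standard}, Invent. Math. 79 (1985), 125--141.

\bibitem{Tay} S. A. Taylor, \emph{Boring split links}, arXiv:0709.4051.

\end{thebibliography}

\end{document}
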